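# Optimal adaptive protocols and mixtures of error-correcting codes in multi-parameter quantum metrology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best asymptotic precision of estimating $P$ Hamiltonian parameters at the Heisenberg scaling under Markovian noise, over all adaptive protocols and for any cost matrix. The optimum is reached by a random choice among at most $P(P+1)/2$ exact error-correcting codes. The best single code, which is the previously known solution, can have a cost $P$ times larger, and never more than that. We give a semidefinite program that approximates the optimum to any accuracy and has polynomial size for a fixed number of Lindblad operators. In general, computing the optimum is NP-hard. The converse bound is proved by unravelling the noise into quantum trajectories and showing that every protocol stays close to an exact code along most of them.

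## 1 Introduction

A coherent quantum probe interrogated for a time $T$ can estimate a frequency with a variance of order $1/T^2$, the Heisenberg scaling (HS) [1]. Generic noise reduces this to $1/T$ [2,3], but quantum error correction (QEC) can sometimes restore it. For one parameter and Markovian noise the theory is complete. The HS is achievable exactly when the Hamiltonian is not in the Lindblad span (HNLS), and a single two-dimensional code is then optimal among all adaptive protocols [4–6].

Górecki, Zhou, Jiang and Demkowicz-Dobrzański [7] extended the HNLS condition to several parameters. They also found the best protocol that senses all parameters in one code (JNT-QEC), and compared it with protocols that use one code per parameter (SEP-QEC). Their optimization covers a restricted class of protocols, and they left open whether combining the two schemes helps. Optimality among all protocols has since been established for a single function of the parameters [8,9], with the case of several functions posed as an open problem in [8]. Programs based on quantum combs treat a fixed number of channel uses [10–12], but their size grows exponentially with that number.

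Three obstacles separate these results from a general solution. First, the usual converse bounds, obtained by optimizing over Kraus representations [13], turn out to be far from tight. Second, a converse must account for incompatible measurements on mixed output states. Third, codes that correct the same noise may give the noise operators different expectation values, and then cannot in general be merged without loss.

In this paper we show that random mixtures of exact codes (MIX-QEC) are asymptotically optimal among all adaptive protocols. The result covers any collection of linear functions of the parameters, and it extends to discrete channels. We then show how to compute the optimum, prove that doing so is NP-hard in general, and find the largest possible advantage over JNT-QEC.

## 2 Formulation of the model

We use the model of [7]. A $d$-dimensional probe evolves according to

$$
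\frac{d\rho}{dt}=\mathcal L_\omega\rho=-i[H,\rho]+\sum_{k=1}^r\Big(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big),\qquad H=\sum_{j=1}^P\omega_jG_j, \tag{1}
$$

where $\mathbb 1,G_1,\dots,G_P$ are linearly independent Hermitian operators. An *adaptive protocol* consists of a pure state of the probe and a noiseless ancilla of any finite dimension, finitely many evolution intervals of total length $T$ separated by arbitrary unitaries, and a final POVM $\{M_\ell\}$ with finitely many outcomes. Mixed inputs, feedback and parallel probes are included through purification and swaps. A known Hamiltonian can be absorbed into the controls, so we work at $\omega=0$.

The outcome distribution $p$ has the classical Fisher matrix

$$
F_{ij}=\sum_{\ell:\,p(\ell)>0}\frac{\partial_ip(\ell)\,\partial_jp(\ell)}{p(\ell)} .
$$

Let $W\ge0$ be a real cost matrix. By the classical Cramér–Rao theorem, the least total variance of a locally unbiased estimator of $W^{1/2}\omega$ is

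$$
\operatorname{Tr}WF^{-1}:=\sup_{\epsilon>0}\operatorname{Tr}W(F+\epsilon\mathbb 1)^{-1}=\sup_{X\in\mathbb R^{P\times P}}\big[2\operatorname{Tr}W^{1/2}X-\operatorname{Tr}X^TFX\big]. \tag{2}
$$

A singular $W$ describes several functions of interest in the presence of nuisance parameters. We write $\Delta_W(T)$ for the infimum of (2) over all adaptive protocols.

Put $L_0=\mathbb 1$. The *Lindblad span* $\mathcal S$ consists of the Hermitian operators in $\operatorname{span}\{L_k^\dagger L_l:0\le k,l\le r\}$. Let $S_1,\dots,S_q$ be a Hilbert–Schmidt orthonormal basis of its traceless part, so that $q\le r^2+2r$. The multi-parameter HNLS condition [7] says that the components $G_j^\perp$ of the generators orthogonal to $\mathcal S$ are linearly independent.

A *code* is an orthonormal family $c_0,\dots,c_P$ of probe–ancilla vectors that satisfies the Knill–Laflamme conditions [14]

$$
\langle c_k|S|c_l\rangle=s(S)\,\delta_{kl}\qquad\text{for all }S\in\mathcal S. \tag{3}
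$$

We call $s$, or equivalently the vector $s_b=s(S_b)$, the *signature* of the code. The response of the code to the signal is the real $P\times P$ matrix

$$
\Gamma_{ij}=\operatorname{Im}\langle c_i|G_j|c_0\rangle .
$$

As in [7], we represent a code by $Q=\sum_{k,l}|k\rangle\langle l|\otimes Q_{kl}$, where $Q_{kl}=\operatorname{Tr}_A|c_k\rangle\langle c_l|$. By purification, the matrices that arise are exactly those with

$$
Q\ge0,\qquad \operatorname{Tr}Q_{kl}=\delta_{kl},\qquad \operatorname{Tr}(Q_{kl}S_b)=s_b\delta_{kl}\ \text{ for some } s\in\mathbb R^q. \tag{4}
$$

They form a compact convex set, and $\Gamma_{ij}(Q)=\operatorname{Im}\operatorname{Tr}(G_jQ_{0i})$ is linear in $Q$. The optimization derived in the proof of Theorem 2 of [7] gives the JNT-QEC cost $C_{\rm JNT}(W)/T^2$, where

$$
C_{\rm JNT}(W)=\min_{\text{codes}}\operatorname{Tr}W(4\Gamma^T\Gamma)^{-1}.
$$

Below, $\|\cdot\|$ is the operator norm, $\|\cdot\|_2$ is the Hilbert–Schmidt norm, and $\Pi_{\mathcal C}$ projects onto the code. The letter $\gamma$ denotes constants that depend only on the operators $G_j$ and $L_k$ and may change from line to line.

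## 3 The ultimate precision at the Heisenberg scaling

A MIX-QEC protocol draws a code at random, records the choice, and uses that code for the whole time $T$. Its performance is described by the compact convex set

$$
\mathcal K=\operatorname{conv}\{4\Gamma^T\Gamma:\ \Gamma\text{ is the response of a code}\}.
$$

**Theorem 1 (Optimality of MIX-QEC).** *For $T\ge1$, the Fisher matrix of every adaptive protocol satisfies*

$$
F\le T^2\bar F+\gamma\,T^{7/4}\,\mathbb 1\qquad\text{for some }\bar F\in\mathcal K. \tag{5}
$$

*Conversely, for every $\bar F\in\mathcal K$, the matrix $T^2\bar F$ is a limit of Fisher matrices of MIX-QEC protocols. For every $W\ge0$,*

$$
\lim_{T\to\infty}T^2\Delta_W(T)=C(W):=\min_{\bar F\in\mathcal K}\operatorname{Tr}W\bar F^{-1}. \tag{6}
$$

*A finite minimum is attained by a mixture of at most $P(P+1)/2$ codes. If HNLS holds, then*

$$
\frac{C(W)}{1+\gamma T^{-1/4}}\le T^2\Delta_W(T)\le C(W). \tag{7}
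$$

Before the proof, we explain why the standard method is not enough.

### 3.1 General bounds in the Heisenberg regime

For one parameter, optimizing over Kraus representations gives the tight coefficient $4\min_{S\in\mathcal S}\|G-S\|^2$ for $F/T^2$ [5]. The same optimization for the total Fisher information, in the manner of [13], leads to the coefficient

$$
4\min_{X_1,\dots,X_P\in\mathcal S}\Big\|\sum_j(G_j-X_j)^2\Big\| \tag{8}
$$

for $\operatorname{Tr}F/T^2$. Section 6.2 shows that (8) can exceed the true value by an arbitrarily large factor.

We instead extract codes from the protocol itself. The guiding idea comes from Maassen and Kümmerer [15], who used a martingale argument to show that a quantum trajectory that fails to purify approaches a subspace about which the measurement reveals nothing. Wan and Lasenby [16] bounded single-parameter information growth through commutators of the optimal observable with the noise. Our argument needs quantitative control of all the conditions (3), uniformly in the controls and the ancilla dimension.

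### 3.2 Proof of Theorem 1

#### 3.2.1 Achievability

For a single code this step is known [5,7], and we recall it briefly. By (3) and [14], there is a recovery channel $\mathcal R$ with Kraus operators $R_b=\Pi_{\mathcal C}R_b$ such that $R_bL_k\Pi_{\mathcal C}=\lambda_{bk}\Pi_{\mathcal C}$ for $0\le k\le r$. For $\rho$ supported on the code and any operator $X$,

$$
\mathcal R(X\rho L_k^\dagger)=\sum_b\bar\lambda_{bk}R_bX\rho=\sum_b\Pi_{\mathcal C}L_k^\dagger R_b^\dagger R_bX\rho=\Pi_{\mathcal C}L_k^\dagger X\rho . \tag{9}
$$

Hence $\mathcal R\mathcal L_\omega\rho=-i[\Pi_{\mathcal C}H\Pi_{\mathcal C},\rho]$. As $n\to\infty$, the map $(\mathcal Re^{T\mathcal L_\omega/n})^n$ converges on the code to the unitary evolution generated by $\Pi_{\mathcal C}H\Pi_{\mathcal C}$. The convergence is locally uniform in complex $\omega$, so the derivatives converge too.

Prepare $c_0$. As in [17], measure an orthonormal basis $\{b_\ell\}$ of real combinations of the $c_k$ with $\langle b_\ell|c_0\rangle=(P+1)^{-1/2}$. In the limit,

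$$
p(\ell)=\frac1{P+1},\qquad \partial_jp(\ell)=\frac{2T}{\sqrt{P+1}}\operatorname{Im}\langle b_\ell|G_j|c_0\rangle ,
$$

which gives $F=4T^2\Gamma^T\Gamma$. A recorded random choice averages Fisher matrices, so every element of $T^2\mathcal K$ is reached in the limit.

#### 3.2.2 Unravelling the noise

We first choose jump operators whose rates probe the whole Lindblad span:

$$
J_a=\frac{L_k+\zeta L_l}{\sqrt{8(r+1)}},\qquad a=(k,l,\zeta),\quad 0\le k,l\le r,\quad \zeta\in\{\pm1,\pm i\}. \tag{10}
$$

The cross terms cancel in the sum over $\zeta$, and $L_0$ contributes no dissipation. The $J_a$ therefore generate the same noise as in (1). By polarization, the operators $J_a^\dagger J_a$ span $\mathcal S$ over the reals. Put $\Lambda=\max_a\|J_a\|^2$.

Divide the evolution into short steps. A step of length $\delta$ consists of the unitary $e^{-i\delta H}$, then the channel with Kraus operators $\sqrt\delta J_a$ and $(\mathbb 1-\delta\sum_aJ_a^\dagger J_a)^{1/2}$, and then a control unitary, which may be trivial.

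By the Lie–Trotter formula, $p$ and $\nabla p$ converge to their true values as the steps shrink. Discarding the outcomes whose limiting probability vanishes only decreases the Fisher matrix, and $\mathcal K$ is compact. It thus suffices to prove (5) for the discretized protocol, with $\gamma$ independent of the discretization.

Number the steps by $k=0,\dots,n-1$, with lengths $\delta_k$ summing to $T$. At $\omega=0$, let $K_a$ be the Kraus operators of a step, with the control included. For the jump labels, $K_a^\dagger K_a=\delta_kJ_a^\dagger J_a$. Define a random trajectory of unit vectors, starting from the input state $\psi_0$, by

$$
\psi_{k+1}=K_a\psi_k/\sqrt{p_a}\quad\text{with probability}\quad p_a=\|K_a\psi_k\|^2 .
$$

Measuring $\psi_n$ reproduces the distribution $p(\ell)$. We write $\mathbb E_k$ for the expectation conditioned on the first $k$ labels.

For a complex function $g$ of the final outcome, define the nonrandom operators

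$$
Y_n[g]=\sum_\ell g(\ell)M_\ell,\qquad Y_k[g]=\sum_aK_a^\dagger Y_{k+1}[g]K_a .
$$

Each $Y_k$ is unital and completely positive. Hence, using the Schwarz inequality for the second relation,

$$
\langle\psi_k|Y_k[g]|\psi_k\rangle=\mathbb E_kg,\qquad \|Y_k[g]\psi_k\|^2\le\mathbb E_k|g|^2. \tag{11}
$$

#### 3.2.3 The error-correction conditions hold on average

For the current state $\psi$, write $\hat S=S-\langle\psi|S|\psi\rangle\mathbb 1$. The next lemma bounds the total violation of (3) by a quantity that does not grow with $T$.

**Lemma 1.** *Let $x_k=Y_k[g]\psi_k$ and $z_k=\|x_k\|^2$. For each $S=J_a^\dagger J_a$,*

$$
\sum_k\delta_k\,\mathbb E\,|\langle\psi_k|\hat S|x_k\rangle|^2\le4\Lambda\,\mathbb E|g|^2,\qquad
\sum_k\delta_k\,\mathbb E\,\frac{\langle x_k|\hat S|x_k\rangle^2}{(1+z_k)^{3/2}}\le16\Lambda\,\mathbb E|g|^2. \tag{12}
$$

*Proof.* Condition on the first $k$ labels and drop the index $k$. A prime marks the value after the next label. Define $e_a=Y_{k+1}[g]K_a\psi-K_ax$ for all labels, including the no-jump label. Expanding the square and using (11) gives

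$$
h_k:=\sum_a\|e_a\|^2=\mathbb E_kz_{k+1}-z_k,\qquad \sum_k\mathbb Eh_k\le\mathbb E|g|^2-z_0. \tag{13}
$$

Let $\mu=\langle\psi|x\rangle=\mathbb E_kg$. Then

$$
\delta\langle\psi|\hat S|x\rangle=p_a(\mu_a'-\mu)-\langle K_a\psi|e_a\rangle .
$$

Since $p_a\le\delta\Lambda$,

$$
\delta|\langle\psi|\hat S|x\rangle|^2\le2\Lambda\big(\mathbb E_k|\mu'-\mu|^2+h_k\big).
$$

The increments of the martingale $\mathbb E_kg$ are orthogonal, so their mean squares sum to at most $\mathbb E|g|^2$. Together with (13), this proves the first bound.

For the second bound, let $y=\psi\oplus x$ and $w=\|y\|=\sqrt{1+z}$, and let $K_a$ act on both summands. The vector $K_ay+(0\oplus e_a)$ has norm $\sqrt{p_a}\,w_a'$. Therefore

$$
t_a:=\big|\,\|K_ay\|-\sqrt{p_a}\,w\,\big|\le\|e_a\|+\sqrt{p_a}\,|w_a'-w| .
$$

We also have $\delta\langle x|\hat S|x\rangle=\|K_ay\|^2-p_aw^2$, whose modulus is at most $2\sqrt{\delta\Lambda}\,w\,t_a$. It follows that

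$$
\delta\,\frac{\langle x|\hat S|x\rangle^2}{w^3}\le\frac{4\Lambda t_a^2}{w}\le\frac{8\Lambda}{w}\big(h_k+\mathbb E_k(w'-w)^2\big).
$$

Now $\mathbb E_k(w'-w)^2=h_k-2w\,\mathbb E_k(w'-w)$ and $w\ge1$. The right side is thus at most $16\Lambda\big(h_k-\mathbb E_k(w'-w)\big)$. Summing over $k$ and taking expectations bounds the total by

$$
16\Lambda\big(\mathbb E|g|^2-z_0+w_0-\mathbb Ew_n\big)\le16\Lambda\,\mathbb E|g|^2,
$$

because $w_n\ge1$ and $w_0\le1+z_0$. ∎

#### 3.2.4 From approximate to exact codes

**Lemma 2.** *Let $\psi$ be a unit vector, and let $x_1,\dots,x_P$ be vectors with $\mu_i=\langle\psi|x_i\rangle$ real. Suppose that the Gram matrix $\mathcal Y$ of the vectors $y_i=x_i-\mu_i\psi$ satisfies $\mathcal Y\le V$ for a real symmetric $V$. For $0<\nu\le1$, define*

$$
R=1+|\mu|^2+\operatorname{Tr}V,\qquad B=(V+\nu R\,\mathbb 1)^{1/2},\qquad D_{ij}=\operatorname{Im}\langle x_i|G_j|\psi\rangle,
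$$

$$
\alpha^b_i=\langle\psi|\hat S_b|x_i\rangle,\qquad \beta^b_{ij}=\langle x_i|\hat S_b|x_j\rangle,\qquad \chi=\sum_{b=1}^q\Big(|\alpha^b|+\frac{\|\beta^b\|}{\sqrt R}\Big).
$$

*Then there is a code whose response satisfies $\|D-B\Gamma\|\le\gamma\chi/\nu$.*

*Proof.* In an additional ancilla, choose a unit vector $\xi_0$ and vectors $\xi_1,\dots,\xi_P\perp\xi_0$ with Gram matrix $\mathbb 1-B^{-1}\mathcal YB^{-1}\ge0$. The vectors

$$
\tilde c_0=\psi\otimes\xi_0,\qquad \tilde c_i=\sum_j(B^{-1})_{ij}\,y_j\otimes\xi_0+\psi\otimes\xi_i \tag{14}
$$

are orthonormal. Let $\tilde Q$ be their matrix. Since $B$ and $\mu$ are real, $D=B\,\Gamma(\tilde Q)$.

The violation of (3) is described by the Hermitian matrices $(E_b)_{kl}=\operatorname{Tr}(\tilde Q_{kl}\hat S_b)=\langle\tilde c_l|\hat S_b|\tilde c_k\rangle$. The terms $\psi\otimes\xi_i$ do not contribute to them, because $\langle\psi|\hat S_b|\psi\rangle=0$. Use

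$$
\langle\psi|\hat S_b|y_j\rangle=\alpha_j^b,\qquad \langle y_i|\hat S_b|y_j\rangle=\beta^b_{ij}-\mu_i\alpha^b_j-\bar\alpha^b_i\mu_j,
$$

together with $\|B^{-1}\|\le(\nu R)^{-1/2}$ and $|\mu|\le\sqrt R$. This gives

$$
\|E_b\|\le\frac{|\alpha^b|}{\sqrt{\nu R}}+\frac{\|\beta^b\|+2\sqrt R\,|\alpha^b|}{\nu R},\qquad\text{so}\qquad \eta:=d\sum_b\|E_b\|\le\frac{3d\chi}{\nu\sqrt R}.
$$

Now set

$$
Q=\frac1{1+\eta}\Big(\tilde Q-\sum_bE_b\otimes S_b+\frac\eta d\,\mathbb 1\otimes\mathbb 1\Big).
$$

This matrix is positive because $\|S_b\|\le1$. It satisfies (4) with $s_b=\langle\psi|S_b|\psi\rangle/(1+\eta)$, so it represents a code. By linearity,

$$
\Gamma(\tilde Q)-\Gamma(Q)=\eta\,\Gamma(Q)+\Gamma\Big(\sum_bE_b\otimes S_b\Big),
$$

which has norm at most $\gamma\eta$. Multiplying by $\|B\|\le\sqrt{2R}$ proves the lemma. ∎

#### 3.2.5 Completing the proof

Take the normalized score $f=F^{-1/2}\nabla\log p$, using the pseudoinverse and setting $f=0$ where $p=0$. Outcomes with $p=0$ also have $\nabla p=0$. Hence

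$$
\mathbb Eff^T\le\mathbb 1,\qquad \sum_\ell f_i(\ell)\,\partial_jp(\ell)=(F^{1/2})_{ij}.
$$

At step $k$ of a trajectory, put $x_i=Y_k[f_i]\psi_k$, and let $V_k$ be the covariance matrix of $f$ conditioned on the first $k$ labels. Apply (11) to complex combinations of the $f_i$. It shows that the hypotheses of Lemma 2 hold, with $\mu=\mathbb E_kf$ and $R_k=1+\mathbb E_k|f|^2$. Moreover, $\mathbb EV_k\le\mathbb 1$ and $\mathbb ER_k\le P+1$. Denote the quantities from Lemma 2 by $B_k,D_k,\chi_k,\Gamma_k$.

Differentiating the signal unitary in each step, and using $\langle\psi|i[G,Y]|\psi\rangle=2\operatorname{Im}\langle Y\psi|G|\psi\rangle$ for Hermitian $Y$, gives

$$
F^{1/2}=2\sum_k\delta_k\,\mathbb ED_k . \tag{15}
$$

Apply Lemma 1 to $g=f_i$ and to $g=f_i+\zeta f_j$ with $\zeta\in\{\pm1,\pm i\}$. In each case $1+z_k\le4R_k$. Each $S_b$ is a fixed combination of the $J_a^\dagger J_a$, so polarization yields

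$$
\sum_k\delta_k\,\mathbb E|\alpha_k^b|^2\le\gamma,\qquad \sum_k\delta_k\,\mathbb E\big[\|\beta_k^b\|^2R_k^{-3/2}\big]\le\gamma .
$$

Since $\sum_k\delta_k\,\mathbb ER_k^{1/2}\le T\sqrt{P+1}$, the Cauchy–Schwarz inequality gives $\sum_k\delta_k\,\mathbb E\chi_k\le\gamma\sqrt T$. By Lemma 2 and (15),

$$
\Big\|F^{1/2}-2\sum_k\delta_k\,\mathbb E[B_k\Gamma_k]\Big\|\le\gamma\sqrt T/\nu .
$$

Define

$$
\bar F=\frac1T\sum_k\delta_k\,\mathbb E[4\Gamma_k^T\Gamma_k]\in\mathcal K .
$$

We have $\mathbb EB_k^2\le(1+\nu(P+1))\mathbb 1$. For every real unit vector $v$, a second use of Cauchy–Schwarz therefore gives

$$
|F^{1/2}v|\le T\sqrt{(1+\nu(P+1))\,v^T\bar Fv}+\gamma\sqrt T/\nu .
$$

Choose $\nu=T^{-1/4}$ and square. Since $\mathcal K$ is bounded, (5) follows.

It remains to deduce the statements about the cost. By (5),

$$
T^2\Delta_W(T)\ge\min_{\bar F\in\mathcal K}\operatorname{Tr}W(\bar F+\gamma T^{-1/4}\mathbb 1)^{-1}.
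$$

By compactness of $\mathcal K$ and the monotone limit in (2), the right side tends to $C(W)$.

For the upper bound, the optimal $\bar F$ may be singular. Run the protocol of Section 3.2.1 with probability $1-\epsilon$, and otherwise run a fixed protocol with an invertible Fisher matrix. One such protocol exposes half of a maximally entangled state for a short time and then measures an informationally complete POVM. Its Fisher matrix is invertible because $\mathbb 1,G_1,\dots,G_P$ are independent. The combined cost is continuous in the limit of fast recovery, and its limit is at most $C(W)/[(1-\epsilon)T^2]$. Thus $T^2\Delta_W(T)\le C(W)$, which proves (6).

If $W\neq0$ and $C(W)$ is finite, a minimizer lies on the boundary of $\mathcal K$, since scaling it up would lower the cost. Carathéodory's theorem in a supporting hyperplane then gives at most $P(P+1)/2$ codes, as in classical optimal design [18].

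Finally, assume HNLS. For small $t>0$, the matrix

$$
Q=\mathbb 1\otimes\mathbb 1/d+it\sum_j(|0\rangle\langle j|-|j\rangle\langle0|)\otimes G_j^\perp
$$

is a code with invertible response $\Gamma_{ij}=t\operatorname{Tr}(G_i^\perp G_j^\perp)$. So $\mathcal K$ contains some $F_*>0$. Replacing $\mathbb 1$ by a multiple of $F_*$ in (5) gives $F\le T^2(1+\gamma T^{-1/4})F'$ for some $F'\in\mathcal K$. This proves (7). ∎

### 3.3 Discussion

Changing codes in time, feedback, approximate error correction and larger code spaces do not improve the leading order. Measurement incompatibility is fully accounted for, because the proof works with the classical Fisher matrix throughout. In a repeated experiment, MIX-QEC amounts to using different codes in different runs.

## 4 Optimal probes and codes

The optimization (6) is nonlinear because the signature is variable. Once the allowed signatures are fixed, it becomes a semidefinite program (SDP).

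**Theorem 2 (Optimal MIX-QEC).** *For a finite set $\Omega\subset\mathbb R^q$, let $C_\Omega(W)$ be the value of*

$$
\begin{aligned}
\text{minimize}\quad&\sum_{s\in\Omega}\operatorname{Tr}V_s\\
\text{subject to}\quad&Q^s\ge0,\qquad [\operatorname{Tr}Q^s_{kl}]_{k,l}=p_s\oplus V_s,\qquad [\operatorname{Tr}Q^s_{kl}S_b]_{k,l}=s_b\,(p_s\oplus V_s),\\
&\sum_sp_s=1,\qquad 2\sum_s\operatorname{Im}\operatorname{Tr}(G_jQ^s_{0i})=(W^{1/2})_{ij},
\end{aligned} \tag{16}
$$

*where $Q^s$ has size $(P+1)d$, $p_s$ is real and $V_s$ is real symmetric. Then $C_\Omega(W)$ is the least cost coefficient of a mixture of codes with signatures in $\Omega$, and one code per signature suffices. For $0<\epsilon<1$, there is an explicit $\Omega$ with at most $(1+2d\sqrt q/\epsilon)^q$ points such that*

$$
C(W)\le C_\Omega(W)\le(1-\epsilon)^{-2}\,C(W).
$$

*Proof.* Take a mixture $\bar F=4\sum_ap_a\Gamma_a^T\Gamma_a$ of finite cost, and let $\bar F^+$ be its pseudoinverse. Define

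$$
x_0^a=\sqrt{p_a}\,c_0^a,\qquad x_i^a=2\sqrt{p_a}\sum_k(W^{1/2}\bar F^+\Gamma_a^T)_{ik}\,c_k^a .
$$

Let $Q^s_{kl}$ be the sum of $\operatorname{Tr}_A|x_k^a\rangle\langle x_l^a|$ over the codes with signature $s$. The last constraint in (16) becomes $W^{1/2}\bar F^+\bar F=W^{1/2}$, which holds because the cost is finite. The other constraints follow from (3). The objective equals $\operatorname{Tr}W\bar F^+$.

Conversely, take a feasible point and purify each $Q^s$ with $p_s>0$ to vectors $x_0,\dots,x_P$. Apply (14) with $\psi=x_0/\sqrt{p_s}$, $y_i=x_i$ and $B_s=(V_s+\tau\mathbb 1)^{1/2}$, where $\tau>0$. All violations vanish, so the result is a code of signature $s$. The last constraint gives $W^{1/2}=2\sum_s\sqrt{p_s}\,B_s\Gamma_s$. For $\bar F=4\sum_sp_s\Gamma_s^T\Gamma_s$ and any real $X$, completing the square yields

$$
2\operatorname{Tr}W^{1/2}X-\operatorname{Tr}X^T\bar FX\le\sum_s\operatorname{Tr}B_s^2 .
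$$

By (2), the cost of this mixture is at most $\sum_s\operatorname{Tr}B_s^2$. Let $\tau\to0$, using compactness of the set of codes and lower semicontinuity of (2).

For the last claim, let $\Omega$ be the grid of spacing $\epsilon/(d\sqrt q)$ in $[-1,1]^q$. For $q=0$ it is a single point. Every signature has $|s|\le1$, so some grid point has the form $(1-\epsilon)s+\epsilon u$ with $|u|\le1/d$. The operator $\sigma=\mathbb 1/d+\sum_bu_bS_b$ is a state. If $Q$ is a code of signature $s$, then $(1-\epsilon)Q+\epsilon\,\mathbb 1\otimes\sigma$ is a code whose signature is that grid point and whose response is $(1-\epsilon)\Gamma$. Apply this to each code of an optimal mixture. ∎

For fixed $r$, the size of this SDP is polynomial in $d$, $P$ and $1/\epsilon$. Without noise there is only one signature, so JNT-QEC is optimal among all adaptive protocols. In general the growth with $r$ cannot be avoided.

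**Theorem 3 (Hardness).** *Computing $C(\mathbb 1)$ with relative error $1/(3d^2)$ is NP-hard. This holds even if HNLS is satisfied, the $L_k$ are the projectors onto a basis, and the $G_j$ have entries in $\{0,1\}$.*

The proof is in Appendix A. Unless $\mathsf P=\mathsf{NP}$, therefore, no efficiently solvable SDP gives the ultimate precision for all models. A different hardness result, on attainability of the quantum Cramér–Rao bound for a given mixed state, appears in [19]. Here the difficulty lies in choosing the code.

## 5 Advantages of MIX-QEC over JNT-QEC

**Theorem 4 (Largest advantage).** *For every model and every $W\ge0$,*

$$
C(W)\le C_{\rm JNT}(W)\le P\,C(W).
$$

*The factor $P$ is attained for every $P$.*

*Proof.* The first inequality is immediate. The set of responses is convex and contains $0$. It is invariant under $\Gamma\mapsto O\Gamma$ for orthogonal $O$, which rotates $c_1,\dots,c_P$. Every real contraction is a convex combination of orthogonal matrices, so the set is also invariant under real contractions.

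Let $\bar F=4\sum_ap_a\Gamma_a^T\Gamma_a$ and $O_a=2\bar F^{-1/2}\Gamma_a^T$, using the pseudoinverse. Then

$$
\sum_ap_aO_a\Gamma_a=\tfrac12\bar F^{1/2},\qquad \sum_ap_a\|O_a\|\le\Big(\sum_ap_a\|O_a\|_2^2\Big)^{1/2}\le\sqrt P .
$$

Hence $\bar F^{1/2}/(2\sqrt P)$ is a convex combination of $0$ and the responses $O_a\Gamma_a/\|O_a\|$. It is therefore the response of a single code, which has $4\Gamma^T\Gamma=\bar F/P$. Tightness is shown in Section 5.1. ∎

In the examples, $F=4\Gamma^T\Gamma$ denotes the Fisher matrix of a code divided by $T^2$. We use $\operatorname{Tr}F^{-1}\ge\sum_j1/F_{jj}\ge P^2/\operatorname{Tr}F$, together with

$$
F_{jj}\le4\|\Pi_{\mathcal C}G_j\Pi_{\mathcal C}\|^2,\qquad \|\Pi_{\mathcal C}\Pi_1X\Pi_2\Pi_{\mathcal C}\|\le\sqrt{s(\Pi_1)s(\Pi_2)}\,\|X\| \tag{17}
$$

for projectors $\Pi_1,\Pi_2\in\mathcal S$. The second bound holds because (3) gives $\|\Pi_1\Pi_{\mathcal C}\|^2=s(\Pi_1)$.

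### 5.1 Example: Maximal advantage of MIX-QEC

Take $m$ copies of the noiseless star model of [7, Sec. 5.3], and let the environment monitor which copy is occupied. The levels are $|k,i\rangle$ with $1\le k\le m$ and $0\le i\le n$. The Lindblad operators are the projectors $\Pi_k$ onto the copies. The $P=mn$ generators are

$$
G_{k,i}=|k,0\rangle\langle k,i|+|k,i\rangle\langle k,0|,\qquad 1\le i\le n,
$$

and $W=\mathbb 1$. Write $s_k=s(\Pi_k)$. By (17), the diagonal entry of $F$ for $G_{k,i}$ is at most $4s_k^2$. Thus $\operatorname{Tr}F\le4n$, and $C\ge mP/4$.

To attain this bound, choose $k$ uniformly and take $c_0=|k,0\rangle$ and $c_{(k,j)}=-i|k,j\rangle$ for $1\le j\le n$. The remaining codewords are $|k,0\rangle$ tensored with orthogonal ancilla states. This gives $\bar F=(4/m)\mathbb 1$.

A single code has cost at least $\sum_kn/(4s_k^2)\ge m^2P/4$. In SEP-QEC each code has a Fisher matrix of rank one. Its trace is at most $4$, because $\|u\cdot G\|\le1$ for every unit vector $u$. Therefore

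$$
C=\frac{mP}4,\qquad C_{\rm JNT}\ge m\,C,\qquad C_{\rm SEP}\ge\frac{P^2}4=n\,C .
$$

For $n=1$ the advantage over JNT-QEC is $P$. For $m=n$, MIX-QEC beats both earlier schemes by a factor of at least $\sqrt P$.

### 5.2 Example: Maximal number of codes

Reference [7] suggests dividing the parameters into groups and using one code per group. This uses at most $P$ codes, which can be too few.

Let $e_a$ be the standard basis of $\mathbb R^{P+1}$. Let $u_1,\dots,u_N$, with $N=P(P+1)/2$, be the unit vectors $(e_a-e_b)/\sqrt2$ for $a<b$, regarded as vectors in the $P$-dimensional subspace that they span. The matrices $u_ku_k^T$ are linearly independent, and their average is $\mathbb 1/P$. On $\mathbb C^N\otimes\mathbb C^2$, take

$$
L_k=|k\rangle\langle k|\otimes\mathbb 1,\qquad H=\sum_k(u_k\cdot\omega)\,|k\rangle\langle k|\otimes\sigma_z .
$$

By (17), every response has the form $\Gamma=\sum_ks(L_k)\,v_ku_k^T$ with $|v_k|\le1$. Hence $\operatorname{Tr}F\le4$. By strict convexity of $\|\cdot\|_2^2$, equality forces $F=4u_ku_k^T$ for a single $k$. This value is attained with $c_0=|k\rangle|+\rangle$ and $c_1=-i|k\rangle|-\rangle$, completed as in Section 5.1.

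It follows that $C(\mathbb 1)=P^2/4$, and that this cost requires $\bar F=(4/P)\mathbb 1$. By linear independence, all $N$ codes must appear in the mixture. The number of codes in Theorem 1 is thus optimal for every $P$.

## 6 Examples

### 6.1 Two qubits in a magnetic field

In the model of [7, Sec. 6.2], $G_j=\frac12(\sigma_j^{(1)}+\sigma_j^{(2)})$ for $j=x,y,z$, the noise is $L\propto\sigma_z^{(1)}-\sigma_z^{(2)}$, and $W=\mathbb 1$. The JNT-QEC cost reported there is about $5.31/(4T^2)$. We show that no adaptive protocol does asymptotically better.

Let $\Pi_1,\Pi_2\in\mathcal S$ project onto parallel and antiparallel spins, and put $u=s(\Pi_1)$. By (17), $F_{zz}\le4u^2$. The operators $G_x$ and $G_y$ exchange the two subspaces, so for $j=x,y$,

$$
\Gamma_{ij}=\operatorname{Im}\langle\Pi_1c_i|G_j\Pi_2c_0\rangle+\operatorname{Im}\langle\Pi_2c_i|G_j\Pi_1c_0\rangle .
$$

The vectors $\Pi_1c_i$ are orthogonal with squared norm $u$, and the vectors $\Pi_2c_i$ are orthogonal with squared norm $1-u$. Also $G_x^2+G_y^2\le\Pi_1+2\Pi_2$. By Bessel's inequality, the squares of the two terms, summed over $i$ and $j$, are at most $2u(1-u)$ and $u(1-u)$ respectively. Thus

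$$
F_{xx}+F_{yy}\le4(1+\sqrt2)^2u(1-u).
$$

For a mixture, put $v=(\mathbb Eu^2)^{1/2}$. Then $\mathbb E[u(1-u)]\le v(1-v)$, so

$$
C(\mathbb 1)\ge\frac14\min_{0<v<1}\Big[\frac4{(1+\sqrt2)^2\,v(1-v)}+\frac1{v^2}\Big]\approx\frac{5.31}4 . \tag{18}
$$

Equality holds for a code of the type found in [7]. Use the triplet basis $|x\rangle,|y\rangle,|z\rangle$ with $G_j|k\rangle=i\sum_l\varepsilon_{jkl}|l\rangle$, and let the second label refer to the ancilla:

$$
\begin{aligned}
c_0&=\sqrt{v/2}\,(|xx\rangle+|yy\rangle)+\sqrt{1-v}\,|zz\rangle, & c_1&=\sqrt{1-v}\,|zy\rangle-\sqrt v\,|yz\rangle,\\
c_3&=\sqrt{v/2}\,(|yx\rangle-|xy\rangle)+\sqrt{1-v}\,|z0\rangle, & c_2&=\sqrt v\,|xz\rangle-\sqrt{1-v}\,|zx\rangle .
\end{aligned}
$$

The operator $L$ has no matrix elements within the triplet, and $L^2\propto\Pi_2$, so (3) holds. The response is diagonal, with $\Gamma_{11}=\Gamma_{22}=(1+1/\sqrt2)\sqrt{v(1-v)}$ and $\Gamma_{33}=v$. This attains (18).

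### 6.2 Hopping amplitudes under dephasing

A particle hops on a graph with $P$ edges while its position is dephased:

$$
L_a=|a\rangle\langle a|,\qquad G_e=|a\rangle\langle b|+|b\rangle\langle a|\quad\text{for each edge }e=\{a,b\}.
$$

The signatures correspond to probability vectors $s_a=s(L_a)$ on the vertices, and (17) gives $F_{ee}\le16s_as_b$.

These bounds can be saturated simultaneously. Take an ancilla with one basis state for each vertex and each edge, and set

$$
c_0=\sum_a\sqrt{s_a}\,|a\rangle|a\rangle,\qquad c_e=-i\big(\sqrt{s_a}\,|a\rangle|b\rangle+\sqrt{s_b}\,|b\rangle|a\rangle\big)+\sum_{a'\notin e}\sqrt{s_{a'}}\,|a'\rangle|e\rangle . \tag{19}
$$

For each vertex, the attached ancilla states in different codewords are orthogonal, so (3) holds. The response is diagonal, with $\Gamma_{ee}=2\sqrt{s_as_b}$. For diagonal $W$, therefore,

$$
C(W)=\min\sum_{e=\{a,b\}}\frac{W_{ee}}{16\,\mathbb E[s_as_b]} ,
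$$

where the minimum is over random probability vectors $s$. JNT-QEC is the restriction to nonrandom $s$.

The Motzkin–Straus theorem [20] states that

$$
\max_s\sum_{\{a,b\}}s_as_b=\tfrac12(1-1/\kappa), \tag{20}
$$

where the sum is over edges and $\kappa$ is the size of the largest clique. The maximum is attained by the uniform distribution on such a clique. Hence $\max_{F\in\mathcal K}\operatorname{Tr}F=8(1-1/\kappa)$. For an edge-transitive graph, averaging over the symmetries gives

$$
C(\mathbb 1)=\frac{P^2}{8(1-1/\kappa)} .
$$

On a ring with $P\ge4$ edges, $C(\mathbb 1)=P^2/4$. The arithmetic–geometric mean inequality gives $C_{\rm JNT}(\mathbb 1)=P^3/16$, so mixing improves the scaling with the number of parameters.

On the complete graph with $n$ vertices, $\operatorname{Tr}F\le8(1-1/n)$ for all $F\in\mathcal K$. In contrast, (8) is at least $\frac4n\sum_e\operatorname{Tr}G_e^2=4(n-1)$, which is $n/2$ times too large.

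## 7 Conclusions and outlook

We have identified the optimal coefficient of the Heisenberg scaling for several parameters under Markovian noise, among all adaptive protocols. It is attained by a finite mixture of exact codes. The single-code solution of [7] is always within a factor $P$ of it, and both this factor and the number $P(P+1)/2$ of codes are sharp.

Our figure of merit is the locally unbiased variance, which is appropriate when the experiment is repeated many times. A single run assessed by a minimax criterion is a different problem [21]. We also assume ideal controls and noiseless ancillas. We do not claim that the exponent $7/4$ in (5) is optimal. When $C(W)=\infty$, our result excludes the HS but does not give the coefficient of the slower scaling.

## Appendix A: Proof of Theorem 3

We reduce from the NP-hard problem of finding the clique number $\kappa$ of a graph [22]. The Motzkin–Straus theorem has been used similarly for quantum separability [23].

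Let the graph have $n$ vertices and edges $e_j$ indexed by $j\in\mathbb Z_P$, with $P\ge1$. Take $P$ disjoint copies of the model of Section 6.2, so that $d=nP$, and dephase every site. Define

$$
G_j=\sum_{k\in\mathbb Z_P}G^{(k)}_{e_{j+k}},
$$

where the superscript labels the copy. The $G_j$ are off-diagonal and have disjoint supports as matrices, so HNLS holds.

Write the signature of a code as $s_{a,k}=\pi_k\sigma_a^k$, where $\pi$ and each $\sigma^k$ are probability vectors. For $e=\{a,b\}$, put $\sigma^k_e=\sigma^k_a\sigma^k_b$. By (17) and convexity of the square,

$$
F_{jj}\le16\Big(\sum_k\pi_k\sqrt{\sigma^k_{e_{j+k}}}\Big)^2\le16\sum_k\pi_k\,\sigma^k_{e_{j+k}} .
$$

Summing over $j$ and applying (20) gives $\operatorname{Tr}F\le8(1-1/\kappa)$ for every code, and hence on all of $\mathcal K$.

Conversely, choose a copy uniformly at random. In that copy use the code (19), with $s$ uniform on a largest clique. Each parameter is attached to each edge in exactly one copy, so

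$$
\bar F=\frac{16}{\kappa^2P}\binom\kappa2\,\mathbb 1=\frac{8(1-1/\kappa)}P\,\mathbb 1 .
$$

Thus $C(\mathbb 1)=P^2\kappa/[8(\kappa-1)]$. The values for clique numbers $\kappa$ and $\kappa+1$ differ by the factor $\kappa^2/(\kappa^2-1)>1+1/d^2$. A relative error of $1/(3d^2)$ therefore determines $\kappa$. ∎

## Appendix B: Discrete channels

Consider $T$ adaptive uses of a finite-dimensional channel with differentiable Kraus operators $A_1(\omega),\dots,A_r(\omega)$. As in [6], define at $\omega=0$

$$
\mathcal S=\{\text{Hermitian operators in }\operatorname{span}\{A_k^\dagger A_l\}\},\qquad G_j=i\sum_kA_k^\dagger\partial_jA_k .
$$

With these definitions, Theorem 1 holds, with $\gamma$ depending only on the $A_k$ and their first derivatives at $\omega=0$.

For achievability, use (9) with $A_k$ in place of $L_k$. It shows that one use of the channel followed by recovery is the identity on the code at $\omega=0$, with derivative $-i[\Pi_{\mathcal C}G_j\Pi_{\mathcal C},\cdot\,]$. The Fisher matrix after $T$ uses is then exactly $4T^2\Gamma^T\Gamma$, so no auxiliary protocol is needed.

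For the converse, take the Kraus operators $J_a=(A_k+\zeta A_l)/\sqrt{8r}$. They give the same channel and the same $G_j$, and the $J_a^\dagger J_a$ span $\mathcal S$. Lemmas 1 and 2 apply with $\delta_k=1$.

Only (15) changes. With $e_a$ defined for $g=f_i$, the contribution of step $k$ to $(F^{1/2})_{ij}$ is the expectation of

$$
2\operatorname{Re}\sum_a\langle K_ax_i+e_a|\partial_jK_a\psi_k\rangle=2(D_k)_{ij}+2\operatorname{Re}\sum_a\langle e_a|\partial_jK_a\psi_k\rangle .
$$

The last term has modulus at most $\gamma\sqrt{h_k}$. By (13), its expected total over all steps is at most $\gamma\sqrt T$. This is absorbed into the error $\gamma\sqrt T/\nu$, and the rest of the proof is unchanged.
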